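\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\p}{\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The hydrostatic Euler equations]{Wave breaking and the finite lifespan of convex flows in the hydrostatic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hydrostatic Euler equations, Benney equations, Rayleigh condition, singularity formation, large data}

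\begin{abstract}
We study the lifespan of classical solutions with large data to the two-dimensional hydrostatic Euler equations, with a free surface or under a rigid lid. Under a lid, the equations are locally well posed in Sobolev spaces for convex velocity profiles (the local Rayleigh condition). We settle the global problem in this class: a periodic flow with strictly convex initial profiles stays regular and convex for all positive time if and only if it is a stationary shear flow. The same holds with a free surface. For free surface flows with arbitrary bounded vorticity and possible far field vacuum, we also show that any initial compression in one of the two surface waves destroys the classical solution in finite time. Both proofs combine a Riccati equation along characteristics with a lower bound on its degenerate coefficient. For the surface waves, the bound comes from an ODE inequality for the difference of two Riemann invariants. For the waves carried by the fluid particles it holds on average, and comes from a weak type inequality for Cauchy transforms.
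\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The hydrostatic Euler equations govern an ideal incompressible fluid in a layer that is much longer than it is deep. They form the inviscid core of the primitive equations of the ocean. In two space dimensions they read
\begin{equation}\label{HE}
\begin{cases}
u_t+uu_x+wu_y+p_x=0,\qquad u_x+w_y=0, & 0<y<h(t,x),\\
w|_{y=0}=0,\qquad w|_{y=h}=h_t+u|_{y=h}\,h_x,
\end{cases}
\end{equation}
where $(u,w)$ is the velocity, $h$ is the depth, and $p=p(t,x)$ is the pressure on the bottom. The system is closed in one of two ways:
\[
\text{(F) \ free surface: } p=h;\qquad\qquad \text{(L) \ rigid lid: } h\equiv1 .
\]
Case (F) is the long wave system of Benney \cite{Benney}.

If $u$ does not depend on $y$, then (F) is the shallow water system, and the theory of Lax \cite{Lax} for $2\times2$ systems applies. A weighted derivative $\xi$ of each Riemann invariant solves $\xi'=-\cA\xi^2$ along characteristics. Therefore
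\begin{equation}\label{principle}
\textit{initial compression}\ \Longrightarrow\ \textit{breakdown in finite time},
\end{equation}
provided that $\int^\infty\cA\,dt=\infty$. For large data the coefficient $\cA$ may degenerate, and this proviso is the main issue. For gas dynamics it was verified by Chen--Pan--Zhu \cite{CPZ} and Chen--Chen--Zhu \cite{CCZ}, and for relativistic fluids by Athanasiou--Zhu \cite{AZ} and Athanasiou--Bayles-Rea--Zhu \cite{ABZ}. Our starting point is the idea of \cite{AZ,ABZ}. The Riccati equation bounds the gradients from one side. Inserted into the equation for the difference of the Riemann invariants, this bound gives an inequality $\cY'\ge-C\cY^2$ for a quantity $\cY$ comparable to $\cA$. Hence $\cA$ decays too slowly to be integrable.

A sheared flow has a continuum of characteristic speeds, and \eqref{HE} need not be hyperbolic. Problem (L) is locally solvable for analytic data \cite{KTVZ}, but ill posed in Sobolev spaces near certain profiles with inflection points \cite{Renardy,HN}. Brenier \cite{Brenier} found that local solutions exist under the \emph{local Rayleigh condition} $u_{yy}>0$. Under this condition Grenier \cite{Grenier} justified the hydrostatic limit, and Masmoudi--Wong \cite{MW} proved local well-posedness in $H^s$.

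Much less is known for long times. The blow-up results of Cao--Ibrahim--Nakanishi--Titi \cite{CINT}, Wong \cite{Wong} and Collot--Ibrahim--Lin \cite{CIL} concern flows in which $u$ is constant on a vertical line, so they do not apply to strictly convex data. The closest earlier work is by Ca\~nulef-Aguilar \cite{CA}. He proved that regularity or the Rayleigh condition is lost under sign conditions on certain integrals of the data, and he derived necessary conditions for global existence. To our knowledge, it has remained open whether a non-stationary flow can satisfy the Rayleigh condition for all positive time.

For (F), the generating function $\chi$ used below goes back to Benney \cite{Benney} and Zakharov \cite{Zakharov}; see also Gibbons--Tsarev \cite{GT}. The speeds of the two surface waves are those of Burns \cite{Burns}. The Riemann invariants, both discrete and continuous, are due to Teshukov \cite{Teshukov}. Lax's method was applied to a finite-dimensional reduction of Benney's system by Bialy \cite{Bialy}, and to related systems by Bialy--Mironov \cite{BM}. We know of no large data version of \eqref{principle} for the full system.

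We treat the following two problems.

\smallskip
\paragraph{(i) \emph{Breaking of surface waves on an arbitrary shear.}}
We prove \eqref{principle} for (F), for large data with bounded vorticity. The depth may tend to zero at infinity, and no stability or hyperbolicity condition is imposed. The argument of \cite{ABZ} closes using the two extreme characteristic families alone, with no control of the continuum between them.

\smallskip
\paragraph{(ii) \emph{The global problem under the Rayleigh condition.}}
For both (L) and (F), we prove that shear flows are the only periodic strictly convex data that launch a global convex solution. No smallness, symmetry or sign condition is needed. Under a lid there are no surface waves, so the Riccati equation has to be found in the continuous spectrum. There a gradient of either sign acts as a compression. In place of a pointwise lower bound on the coefficient, we prove a lower bound for its average over every set of positive area.

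\smallskip
Section 2 contains the notation and the statements. Problem (i) is treated in Section 3 and problem (ii) in Section 4. Two facts from function theory are proved in Appendices A and B.

\section{Main results}

Let $X$ be $\R$ or $\T=\R/L\mathbb Z$, and let $0<T\le\infty$. We write $\omega=u_y$ for the vorticity and $(u_0,h_0)$ for the initial data.

\begin{definition}
A \emph{classical solution} on $[0,T)$ consists of $h,p\in C^2([0,T)\times X)$ with $h>0$, and of a function $u$ that is $C^2$ on $\{0\le t<T,\ 0\le y\le h\}$. We require that $u$ and $h$ be bounded on $[0,T']$ for every $T'<T$, and that \eqref{HE} and one of {\rm(F)}, {\rm(L)} hold with $w=-\int_0^yu_x\,dy'$.
\end{definition}

Let $m(t,x)$ and $M(t,x)$ be the minimum and the maximum of $u(t,x,\cdot)$. Put $\kappa=1$ in case (F) and $\kappa=0$ in case (L), and define
\begin{equation}\label{chi}
\chi(t,x,\zeta)=\kappa\zeta+\int_0^{h}\frac{dy}{\zeta-u(t,x,y)},\qquad \zeta\in\mathbb C\setminus[m,M].
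\end{equation}

\subsection{Free surface flow with far field vacuum}

\subsubsection{Basic setup}
Consider (F). Since $u$ is Lipschitz in $y$, the function $\chi_\zeta=1-\int_0^h(\zeta-u)^{-2}dy$ increases strictly from $-\infty$ to $1$ on $(M,\infty)$. It therefore has exactly one zero $\lambda_+>M$, which is simple. Likewise it has exactly one zero $\lambda_-<m$. Define
\begin{equation}\label{defs}
\begin{gathered}
\p_\pm=\p_t+\lambda_\pm\p_x,\qquad r_\pm=\chi(t,x,\lambda_\pm),\\
a_k^\pm=\int_0^h\frac{dy}{|\lambda_\pm-u|^{k}},\qquad \xi_\pm=\sqrt{a_3^\pm}\;\p_xr_\pm .
\end{gathered}
\end{equation}
Thus $a_2^\pm=1$ and $r_\pm=\lambda_\pm\pm a_1^\pm$. Without shear, $r_\pm=u\pm2\sqrt h$.

\begin{definition}
The data contain a \emph{compression} if $\p_xr_+(0,x_0)<0$ or $\p_xr_-(0,x_0)<0$ for some $x_0$.
\end{definition}

\subsubsection{Main result}

\begin{assumption}\label{A1}
$X=\R$, the functions $u_0$ and $h_0>0$ are bounded, and $\Omega:=\sup|\p_yu_0|<\infty$.
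\end{assumption}

We allow $\inf h_0=0$. By Cauchy--Schwarz, $a_1^\pm\le\sqrt h$. Also $a_2^\pm=1$ places $\lambda_\pm$ within $\sqrt h$ of $[m,M]$. Hence $r_\pm(0,\cdot)$ are bounded, and we set
\[
B=1+\Omega\big(\sup r_+(0,\cdot)-\inf r_-(0,\cdot)\big),\qquad
Q=\sup_{x,\pm}\max\{\xi_\pm(0,x),0\}.
\]

\begin{theorem}\label{T1}
Consider a classical solution of {\rm(F)} on $[0,T)$ whose data satisfy Assumption \ref{A1}.

{\rm(a)} If the data contain a compression, then $T<\infty$.

{\rm(b)} Suppose that $Q<\infty$, and put $\beta=Q\sqrt B/2$. Along both characteristics issuing from $(0,x_0)$,
\begin{equation}\label{depth}
h\ge\frac1{16B^2}\big(h_0(x_0)^{-1/4}+\beta t\big)^{-4}.
\end{equation}
If $\xi_\pm(0,x_0)<0$ for one of the two signs, then for that sign
\begin{equation}\label{life1}
\int_0^T\frac{dt}{h_0(x_0)^{-1/4}+\beta t}\le\frac{8B}{3|\xi_\pm(0,x_0)|}.
\end{equation}
\end{theorem}

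\begin{remark}
Periodic data contain a compression unless both $r_+$ and $r_-$ are constant. If $u_0=U(y)$, then $\p_xr_\pm=h_0'/(\lambda_\pm-U(h_0))$ have opposite signs wherever $h_0'\ne0$. So every non-flat surface released over a shear current leads to breakdown. We do not claim a converse to {\rm(a)}.
\end{remark}

\subsection{Periodic flow with convex profiles}

\subsubsection{Basic setup}
Let $X=\T$, and consider either (F) or (L).

\begin{definition}
A classical solution is \emph{convex} if $\omega$ is $C^2$ and $\omega_y\ge0$ everywhere.
\end{definition}

For a convex solution, the set of \emph{regular values} at time $t$ is
\[
\cR_t=\{(x,v):\ m<v<M,\ \ v\ne u(t,x,0),\ \ v\ne u(t,x,h)\}.
\]
By Lemma \ref{boundary} below, $\chi$ has a $C^1$ boundary value $\chi(t,x,v)$ on $\cR_t$, taken from the upper half-plane. The role of the compression is now played by
\begin{equation}\label{W}
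W=\im\big(\overline{\chi_v}\,\chi_x\big).
\end{equation}
At $t=0$ this function depends only on the data. Let $V=\int_\T h\,dx$, which is constant in time.

\subsubsection{Main result}

\begin{assumption}\label{A2}
$X=\T$, the functions $h_0>0$, $u_0$ and $\p_yu_0$ are $C^2$, and $\p_y^2u_0>0$ on the closed fluid domain.
\end{assumption}

\begin{theorem}\label{T2}
Consider {\rm(F)} or {\rm(L)} under Assumption \ref{A2}. A convex solution exists on $[0,\infty)$ if and only if $\p_xu_0\equiv0$ and $h_0$ is constant.

Moreover, let $W_0>0$, and suppose that $\{(x,v)\in\cR_0:|W(0,x,v)|\ge W_0\}$ has area $\alpha>0$. Then every convex solution on $[0,T)$ satisfies
\begin{equation}\label{life2}
T\le\frac{2\pi}{W_0}\Big(\kappa+\frac{32\pi LV}{\alpha^2}\Big)^2 .
\end{equation}
\end{theorem}

Masmoudi and Wong \cite{MW} proved the following. Let $s\ge4$ be an integer. Suppose that $\omega_0\in H^s(\T\times(0,1))$, that $\sigma\le\p_y\omega_0\le1/\sigma$ for some $\sigma>0$, and that $\int_0^1u_0\,dy=0$. Then (L) has a unique solution with $\omega\in C_tH^s\cap C^1_tH^{s-1}$ and $\omega_y>0$, on a time interval whose length depends only on $s$, $\sigma$ and $\|\omega_0\|_{H^s}$.

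\begin{corollary}\label{C1}
Unless $\p_xu_0\equiv0$, the maximal time $T^*$ of this solution is finite, and $\|\omega\|_{H^s}+\|1/\omega_y\|_{L^\infty}$ is unbounded as $t\uparrow T^*$.
\end{corollary}

\begin{corollary}\label{C2}
Let $U(y)$ and $\varphi(x,y)$ be smooth, with $U'>0$ and $U''>0$ on $[0,1]$, $\int_0^1\varphi_x\,dy=0$ and $\varphi_x\not\equiv0$. There is a constant $C$ such that, for all small $\varepsilon>0$, every convex solution of {\rm(L)} with $u_0=U+\varepsilon\varphi$ has $T\le C/\varepsilon$.
\end{corollary}

\begin{remark}
Theorem \ref{T2} says that a non-shear flow either ceases to be classical (with $\omega\in C^2$), or develops points where $u_{yy}$ is strictly negative. For {\rm(L)} we do not decide which of the two happens. For {\rm(F)}, Theorem \ref{T1} shows that regularity itself is eventually lost unless $r_\pm$ are constant. Concave profiles are covered by the symmetry $(x,u)\mapsto(-x,-u)$.
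\end{remark}

\section{Singularity formation in the surface waves}

This section proves Theorem \ref{T1}.

\subsection{Preliminaries}
Write $D_t=\p_t+u\p_x+w\p_y$. The field $(u,w)$ is $C^1$ and tangent to the boundary, and $u$ is bounded. So particle paths exist throughout $[0,T)$, and boundary particles stay on the boundary. The first lemma holds for both (F) and (L).

\begin{lemma}\label{transport}
We have $D_t\omega=0$ and
\begin{equation}\label{chieq}
\chi_t+\zeta\chi_x-p_x\chi_\zeta=0 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the $y$-derivative of the momentum equation. For the second, put $\phi=(\zeta-u)^{-1}$ and $G=\int_0^h\phi\,dy$. Then $\phi_t+(u\phi)_x+(w\phi)_y=-p_x\phi^2$. Integrate in $y$, using the boundary conditions and $u\phi=\zeta\phi-1$. This gives $G_t+\zeta G_x-h_x=p_xG_\zeta$. Since $h_x=\kappa p_x$ in both cases, \eqref{chieq} follows.
\end{proof}

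For the rest of the section we consider (F) under Assumption \ref{A1}. Then $|\omega|\le\Omega$. By the implicit function theorem, $\lambda_\pm$ and $r_\pm$ are $C^2$. The speeds $\lambda_\pm$ are bounded on each $[0,T']$, so characteristics exist throughout $[0,T)$.

\begin{lemma}\label{riccati1}
We have $\p_\pm r_\pm=0$ and
\begin{equation}\label{ric1}
\p_\pm\xi_\pm=-\cA_\pm\xi_\pm^2,\qquad \cA_\pm=\frac{3a_4^\pm}{4(a_3^\pm)^{5/2}}>0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix a sign and drop it from the notation, writing $D$ for $\p_\pm$. Put $E=\chi_{\zeta\zeta}(t,x,\lambda)=\pm2a_3$ and $F=\chi_{\zeta\zeta\zeta}(t,x,\lambda)=-6a_4$. Since $\chi_\zeta(t,x,\lambda)=0$, at $\zeta=\lambda$ we have
\[
r_t=\chi_t,\qquad r_x=\chi_x,\qquad \chi_{\zeta t}=-E\lambda_t,\qquad\chi_{\zeta x}=-E\lambda_x .
\]
Thus \eqref{chieq} gives $Dr=0$, and so $Dr_x=-\lambda_xr_x$. Differentiating \eqref{chieq} once and twice in $\zeta$ and setting $\zeta=\lambda$, we get
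\[
E\,(D\lambda+p_x)=r_x,\qquad DE=2E\lambda_x+F\,(D\lambda+p_x).
\]
Hence $D\log a_3=2\lambda_x+Fr_x/E^2$, and
\[
D\xi=\frac{F}{2E^2}\,r_x\,\xi=-\frac{3a_4}{4a_3^2}\,r_x\,\xi=-\cA\xi^2 .\qedhere
\]
\end{proof}

\subsection{An ODE inequality for the Riccati coefficient}
Set $\Delta=r_+-r_-$ and $\cY=\Delta^{1/2}$. We first show that $\cY$ controls the coefficients in \eqref{ric1}, whatever the shape of the profile.

\begin{lemma}\label{compare}
On $[0,T)\times\R$,
\begin{equation}\label{comp}
\sqrt h\le\lambda_+-\lambda_-\le\Delta\le4B\sqrt h,\qquad a_3^\pm\ge\frac1{B\sqrt h},\qquad \cA_\pm\ge\frac{3\cY}{8B}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta=\lambda_+-\lambda_-+a_1^++a_1^-$. Since $|\lambda_\pm-u|\le\lambda_+-\lambda_-$ and $a_2^\pm=1$, we get $\sqrt h\le\lambda_+-\lambda_-\le\Delta$. As $r_\pm$ are transported, it follows that $1+\Omega\sqrt h\le B$.

Let $\delta=\lambda_+-M$, and let $u$ attain its maximum at $y_M$. Then $\delta\le\lambda_+-u\le\delta+\Omega|y-y_M|$, and $a_2^+=1$ gives
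\[
\frac h{\delta^2}\ge1\ge\int_0^h\frac{dy}{(\delta+\Omega y)^2}=\frac h{\delta(\delta+\Omega h)} .
\]
So $\sqrt h/B\le\delta\le\sqrt h$. The same holds for $m-\lambda_-$. Since $M-m\le\Omega h$, we obtain
\[
\sqrt h/B\le|\lambda_\pm-u|\le B\sqrt h,\qquad \Delta\le4\sqrt h+\Omega h\le4B\sqrt h .
\]
The measure $(\lambda_\pm-u)^{-2}dy$ has total mass one. Therefore $1/(B\sqrt h)\le a_3^\pm\le B/\sqrt h$ and $a_4^\pm\ge(a_3^\pm)^2$. Finally,
\[
\cA_\pm\ge\frac34(a_3^\pm)^{-1/2}\ge\frac{3h^{1/4}}{4\sqrt B}\ge\frac{3\cY}{8B}.\qedhere
\]
\end{proof}

The next lemma is the argument of \cite{AZ,ABZ}.

\begin{lemma}\label{ODE}
If $Q<\infty$, then $\p_\pm\cY\ge-\beta\cY^2$. Consequently, along both characteristics issuing from $(0,x_0)$,
\begin{equation}\label{Ylow}
\cY\ge\big(h_0(x_0)^{-1/4}+\beta t\big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ric1}, $\xi_\pm\le Q$ everywhere. So \eqref{comp} gives $\p_xr_\pm\le Q\sqrt B\,h^{1/4}\le2\beta\cY$. Since $\p_\pm r_\pm=0$,
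\[
\p_\pm\Delta=-(\lambda_+-\lambda_-)\,\p_xr_\mp\ge-2\beta\cY^3 .
\]
This is the stated inequality. Integrate it and use $\cY\ge h^{1/4}$ at $t=0$.
\end{proof}

\subsection{Breakdown from compression: Proof of Theorem \ref{T1}}
The bound \eqref{depth} follows from \eqref{Ylow} and $h\ge\cY^4/(16B^2)$.

Suppose that $\xi_+(0,x_0)<0$. The other family is reduced to this one by $(x,u)\mapsto(-x,-u)$. Let $\Gamma_0$ be the $+$ characteristic from $(0,x_0)$. Along it, $\xi_+$ stays negative and
\[
\frac1{\xi_+(t)}=\frac1{\xi_+(0,x_0)}+\int_0^t\cA_+\,dt' .
\]
By \eqref{comp}, therefore,
\begin{equation}\label{intY}
\int_0^T\cY(t,\Gamma_0(t))\,dt\le\frac{8B}{3|\xi_+(0,x_0)|}.
\end{equation}
If $Q<\infty$, then \eqref{Ylow} gives \eqref{life1}, and in particular $T<\infty$.

Far field vacuum may make $Q$ infinite. In that case we estimate $\Delta$ on $\Gamma_0$ by a local comparison, in the spirit of \cite{CCZ}. Choose $x_1>x_0$ so close to $x_0$ that
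\[
r_-(0,x)\le r_+(0,x_1)<r_+(0,x_0)\qquad\text{for } x_0\le x\le x_1,
\]
and let $\Gamma_1$ be the $+$ characteristic from $(0,x_1)$. Follow the $-$ characteristic backward from a point of $\Gamma_0$. Since $\lambda_-<\lambda_+$, it lies to the right of $\Gamma_0$ at all earlier times. So it either reaches $t=0$ in $[x_0,x_1]$, or it meets $\Gamma_1$, where $r_-<r_+=r_+(0,x_1)$. In both cases $r_-\le r_+(0,x_1)$ on it. Hence $\Delta\ge r_+(0,x_0)-r_+(0,x_1)>0$ on $\Gamma_0$, and \eqref{intY} again gives $T<\infty$. \qed

\section{Breakdown in the continuous spectrum}

This section proves Theorem \ref{T2}. Throughout, $(u,h,p)$ is a periodic convex solution of (F) or (L) on $[0,T)$. The steps are as follows:
\begin{enumerate}
\item in \S4.1, the boundary value of $\chi$ is shown to be a complex Riemann invariant;
\item in \S4.2, its gradient is shown to obey a Riccati equation driven by $W$;
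\item in \S4.3, the coefficient of this equation is bounded from below on average;
\item in \S4.4, we prove a rigidity lemma for the remaining case $W\equiv0$.
\end{enumerate}

\subsection{A complex Riemann invariant}
Let $\Phi_t$ be the flow on $\T\times\R$ of
\begin{equation}\label{newton}
\dot x=v,\qquad\dot v=-p_x(t,x).
\end{equation}
It is $C^1$ and preserves area. Along every particle path, the pair $(x,u)$ solves \eqref{newton}.

\begin{lemma}\label{boundary}
The function $\chi$ and its first derivatives in $(t,x,\zeta)$ extend continuously from $\im\zeta>0$ to the regular values. The boundary value $\chi(t,x,v)$ is $C^1$, and
\begin{equation}\label{imchi}
\im\chi_v=\pi\sum_{y:\,u(t,x,y)=v}\frac{\omega_y}{|\omega|^3}\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Near a regular value $(t_0,x_0,v_0)$, the equation $u=v$ has one or two roots $y_j(t,x,v)$. They are interior, and by convexity $\omega\neq0$ there. So the roots are $C^2$, and so is $f=\sum_j1/|\omega(t,x,y_j)|$. Take a smooth cutoff $\vartheta$, equal to $1$ near $v_0$ and with small support. Then
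\begin{equation}\label{split}
\chi=\kappa\zeta+\int_0^h\frac{1-\vartheta(u)}{\zeta-u}\,dy+\int_\R\frac{\vartheta(v')f(t,x,v')}{\zeta-v'}\,dv' .
\end{equation}
The first two terms are $C^2$ near $\zeta=v_0$ and are real for real $\zeta$. The last term and its first derivatives are Cauchy integrals of compactly supported $C^1$ densities. So they extend continuously to $\im\zeta\ge0$. The Plemelj formula gives $\im\chi=-\pi f$. Differentiating in $v$ gives \eqref{imchi}.
\end{proof}

\begin{lemma}\label{invariant}
$\Phi_t$ maps $\cR_0$ onto $\cR_t$, and $\chi(t,\Phi_t(z))=\chi(0,z)$ for $z\in\cR_0$.
\end{lemma}

\begin{proof}
The graphs $v=u(t,x,0)$ and $v=u(t,x,h)$ are unions of trajectories of \eqref{newton}, because boundary particles stay on the boundary.

The same is true of the graph $v=m(t,x)$. Indeed, a point $y$ minimizes a convex profile exactly when $\omega=0$ there, or $y=0$ and $\omega\ge0$, or $y=h$ and $\omega\le0$. Each of these conditions is preserved along particle paths.

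By uniqueness for \eqref{newton}, no other trajectory meets these three graphs. Since $M$ is the larger of the two boundary velocities, the first claim follows. The second follows by letting $\im\zeta\downarrow0$ in \eqref{chieq}.
\end{proof}

\subsection{The Riccati equation}
Define $\cK=|\chi_v|^{-2}\in(0,\infty]$ on the regular values.

\begin{lemma}\label{riccati2}
$W$ is constant along each trajectory in $\bigcup_t\{t\}\times\cR_t$. If $W(0,z)\ne0$, then
\begin{equation}\label{intK}
\int_0^T\cK(t,\Phi_t(z))\,dt\le\frac\pi{|W(0,z)|}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{invariant}, $(\chi_x,\chi_v)(t,\Phi_t(z))=(\chi_x,\chi_v)(0,z)\,(D\Phi_t(z))^{-1}$. The variational equation of \eqref{newton} then shows that, along the trajectory,
\[
\frac d{dt}\chi_v=-\chi_x,\qquad\frac d{dt}\chi_x=p_{xx}\chi_v .
\]
Thus $\dot W=\im(-|\chi_x|^2+p_{xx}|\chi_v|^2)=0$.

If $W\neq0$, then $\chi_v$ never vanishes. By \eqref{imchi} it has a $C^1$ argument $\theta\in[0,\pi]$, and
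\[
\dot\theta=-\im(\chi_x/\chi_v)=-W\cK .
\]
Integration gives \eqref{intK}.
\end{proof}

Where $\im\chi_v>0$, the quantity $Z=\cot\theta$ solves the Riccati equation
\[
\dot Z=W\cK\,(1+Z^2).
\]
It can blow up for either sign of $W$. As in Section 3, what remains is to show that $\cK$ cannot be integrable in time.

\subsection{An averaged lower bound for the Riccati coefficient}

\begin{lemma}\label{nevan}
For each $(t,x)$ there is a positive measure $\mu$ on $[m,M]$, of mass $h$, such that
\begin{equation}\label{N}
(\zeta-m)\chi_\zeta=\kappa(\zeta-m)+N(\zeta),\qquad N(\zeta)=\int\frac{d\mu(v)}{v-\zeta}.
\end{equation}
In particular, $\chi_\zeta\ne0$ for $\im\zeta>0$.
\end{lemma}

\begin{proof}
By convexity, the length $\ell(v)$ of $\{y:u\le v\}$ is concave on $[m,\infty)$, and it equals $h$ for $v\ge M$. So the image of $dy$ under $u$ is $\ell(m)\delta_m+f(v)\,dv$. Here $f(v)=\nu((v,\infty))$ for $v>m$, for some positive measure $\nu$ on $(m,M]$. At regular values $f$ is the function in \eqref{split}.

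Put $\mu=\ell(m)\delta_m+(v-m)\nu$. By Fubini's theorem $\mu$ has mass $h$, and
\[
\int_0^h\frac{dy}{(\zeta-u)^2}=\frac{\ell(m)}{(\zeta-m)^2}+\int\frac{(v-m)\,d\nu(v)}{(\zeta-v)(\zeta-m)}=-\frac{N(\zeta)}{\zeta-m}.
\]
This proves \eqref{N}. Its right-hand side has positive imaginary part when $\im\zeta>0$.
\end{proof}

\begin{lemma}\label{average}
For every $t<T$ and every measurable set $A\subset\cR_t$ of area $\alpha>0$,
\[
\iint_A\cK\,dx\,dv\ge\frac\alpha2\Big(\kappa+\frac{32\pi LV}{\alpha^2}\Big)^{-2}.
\]
\end{lemma}

\begin{proof}
Let $\delta=\alpha/(4L)$ and $\tau=8\pi V/\alpha$. The part of $A$ where $v-m<\delta$ has area at most $\alpha/4$. By Proposition \ref{weak}, the part where $|N|\ge\tau$ has area at most $\int_\T2\pi h\tau^{-1}dx=\alpha/4$. The rest of $A$ has area at least $\alpha/2$. There \eqref{N} gives $|\chi_v|\le\kappa+\tau/\delta$, and $\tau/\delta=32\pi LV/\alpha^2$.
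\end{proof}

This bound involves only the conserved quantities $L$, $V$ and $\alpha$, so it is uniform in time.

\subsection{A rigidity lemma}
In this subsection $(t,x)$ is fixed and is dropped from the notation.

\begin{lemma}\label{rigid}
Suppose that $\omega_y>0$ on $[0,h]$. Let $b\in\R$, let $\psi$ be real and continuous on $[0,h]$, and put
\[
g(\zeta)=\frac b{\zeta-u(h)}+\int_0^h\frac{\psi(y)\,dy}{(\zeta-u(y))^2}.
\]
In case {\rm(F)} assume that $g(\lambda_\pm)=0$. In case {\rm(L)} assume that $b=0$ and $\int_0^h\psi\,dy=0$. If $g$ extends continuously from above to the regular values, and $\im(\overline{\chi_v}\,g)=0$ there, then $g\equiv0$.
\end{lemma}

\begin{proof}
Let $s=g/\chi_\zeta$ and $\mathcal E=\{m,u(0),u(h)\}$. We show that $s$ is entire and vanishes at infinity.

\emph{Step 1: reflection.} By Lemma \ref{nevan}, $s$ is holomorphic in the upper half-plane. At regular values, $\chi_v\neq0$ by \eqref{imchi}, so $s$ is continuous and real there.

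On $\R\setminus[m,M]$ both $g$ and $\chi_\zeta$ are real and analytic. In case (L), $\chi_\zeta$ has no zeros there. In case (F), its simple zeros $\lambda_\pm$ are cancelled by $g$. By the Schwarz reflection principle, $s$ is holomorphic in $\mathbb C\setminus\mathcal E$.

Moreover $s=O(1/\zeta)$ at infinity. Indeed, in case (F) we have $g=O(1/\zeta)$ and $\chi_\zeta\to1$. In case (L) we have $g=O(\zeta^{-3})$ and $\chi_\zeta\sim-\zeta^{-2}$.

\emph{Step 2: the points of $\mathcal E$ are at worst poles.} Let $k=\min\omega_y>0$. On each monotone branch of the profile, $d(\omega^2)/du=2\omega_y\ge2k$. So $\omega^2\ge2k(u-m)$ and $f\le C(v-m)^{-1/2}$. Also $\ell(m)=0$. Let $\eta=\im\zeta\in(0,1]$. Splitting the integral at $v=m+\eta$, we find
\begin{equation}\label{gbound}
|g(\zeta)|\le\frac{|b|}\eta+C\int_m^\infty\frac{(v-m)^{-1/2}\,dv}{(v-\re\zeta)^2+\eta^2}\le C\eta^{-3/2}.
\end{equation}
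On bounded sets $\im N\ge c\eta$ for some $c>0$, so \eqref{N} gives $|\chi_\zeta|\ge c'\eta$. Hence $|s|\le C|\im\zeta|^{-3}$ near $\mathcal E$, and Proposition \ref{pole} applies.

\emph{Step 3: they are not poles.} Let $e\in\mathcal E$. We claim that $|\chi_\zeta(e+i\eta)|\ge c/\eta$ for small $\eta>0$.

If $e>m$, then $e$ is a boundary velocity, and $f$ jumps down at $e$ by at least $1/\max|\omega|$. So $\mu(\{e\})>0$ and $\im N(e+i\eta)\ge\mu(\{e\})/\eta$. The claim follows from \eqref{N}.

If $e=m$, take real parts in \eqref{N}. For small $\eta$,
\[
\eta\,|\chi_\zeta(m+i\eta)|\ge\int\frac{(v-m)^2\,d\nu(v)}{(v-m)^2+\eta^2}\ge\frac{f(m+\eta)}2\ge\frac1{2\max|\omega|}.
\]
This proves the claim. With \eqref{gbound} it gives $|s(e+i\eta)|\le C\eta^{-1/2}$, which excludes a pole.

Thus $s$ is entire, and $s\equiv0$ by Liouville's theorem.
\end{proof}

\subsection{Finite lifespan of convex flows: Proof of Theorem \ref{T2}}

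\emph{Step 1: the lifespan bound.} Let $A=\{z\in\cR_0:|W(0,z)|\ge W_0\}$. The set $\Phi_t(A)\subset\cR_t$ has area $\alpha$. Lemma \ref{average}, Fubini's theorem and \eqref{intK} give
\[
T\,\frac\alpha2\Big(\kappa+\frac{32\pi LV}{\alpha^2}\Big)^{-2}\le\int_0^T\!\!\int_A\cK(t,\Phi_t(z))\,dz\,dt\le\frac{\pi\alpha}{W_0}.
\]
This is \eqref{life2}.

Shear flows are stationary solutions, so it remains to prove the ``only if'' part. Assume from now on that $T=\infty$. Since $W$ is continuous, \eqref{life2} forces $W(0,\cdot)\equiv0$. By Lemmas \ref{invariant} and \ref{riccati2}, $W\equiv0$ at all times.

\emph{Step 2: the pressure gradient vanishes.} Let $[0,T_1)$ be the maximal interval on which $\omega_y>0$ in the whole closed fluid domain. Assumption \ref{A2} gives $T_1>0$. For $t<T_1$ we apply Lemma \ref{rigid} to
\[
g=\chi_x=\frac{h_x}{\zeta-u(h)}+\int_0^h\frac{u_x\,dy}{(\zeta-u)^2}.
\]
In case (L), $h_x=0$ and $\int_0^1u_x\,dy=0$ by \eqref{HE}. In case (F), Theorem \ref{T1}, applied with initial time $t$, gives $\p_xr_\pm\ge0$. By periodicity, $g(\lambda_\pm)=\p_xr_\pm=0$. So the lemma applies in both cases, and $\chi_x\equiv0$ for $t<T_1$.

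Now \eqref{chieq} reads $p_x=\chi_t/\chi_\zeta$ for $\im\zeta>0$, and the right-hand side does not depend on $x$. Since $p$ is periodic,
\begin{equation}\label{nop}
p_x=0\quad\text{and}\quad h_x=0\qquad\text{for } t<T_1 .
\end{equation}

\emph{Step 3: the flow is a shear flow.} Put $\Sigma=u_x\omega_y-\omega\omega_x$. Differentiating the equations for $u$ and $\omega$, we have
\[
D_tu_x=-u_x^2-w_x\omega-p_{xx},\qquad D_t\omega_x=-u_x\omega_x-w_x\omega_y,\qquad D_t\omega_y=\Sigma .
\]
These give $D_t\Sigma=-p_{xx}\omega_y$. This is the linear form of the Riccati equation for $\Sigma/\omega_y$ used in \cite{CA}. By \eqref{nop}, along each particle path and for $t<T_1$,
\begin{equation}\label{linear}
\Sigma(t)=\Sigma(0),\qquad\omega_y(t)=\omega_y(0)+t\,\Sigma(0).
\end{equation}

Suppose that $T_1<\infty$. Then $\omega_y(T_1)=0$ on some particle path. On that path $D_t\omega_y(T_1)=\Sigma(0)<0$ by \eqref{linear}, so $\omega_y$ becomes negative. This contradicts convexity. Hence $T_1=\infty$, and \eqref{linear} shows that $\Sigma\ge0$.

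By \eqref{nop}, the two boundary velocities are global periodic $C^1$ solutions of the inviscid Burgers equation. So they are constant, and $u_x=0$ at $y=0$ and at $y=h$. Since $\Sigma=\p_y(u_x\omega)-\p_x(\omega^2)$ and $h_x=0$, the integral of $\Sigma$ over the fluid domain is zero. Therefore $\Sigma\equiv0$.

It follows that $\p_y(u_x/\omega)=-\Sigma/\omega^2=0$ wherever $\omega\neq0$. On each vertical line $\omega$ is strictly increasing. So each of the sets $\{\omega<0\}$ and $\{\omega>0\}$ is either empty or an interval containing an endpoint, where $u_x=0$. Hence $u_x\equiv0$. Together with \eqref{nop}, this completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
By the equations and the Sobolev embedding, $u$, $\omega$ and $p=-\int_0^1u^2dy$ are $C^2$ in all variables. So the solution is convex in our sense, and $T^*<\infty$ by Theorem \ref{T2}. If the stated norms stayed bounded, the local existence theorem would extend the solution beyond $T^*$.
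\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $\chi^0$ be the function \eqref{chi} of the shear flow $U$, and put $g=\int_0^1\varphi_x(\zeta-U)^{-2}dy$. Treat $\varepsilon$ as a parameter in \eqref{split}. This shows that, locally uniformly on $\T\times(U(0),U(1))$,
\[
W(0,x,v)=\varepsilon\im\big(\overline{\chi^0_v}\,g\big)+O(\varepsilon^2).
\]
Choose $x$ with $\varphi_x(x,\cdot)\not\equiv0$. Since $U$ is injective, $g$ is the derivative of the Cauchy transform of a non-zero measure, so $g\not\equiv0$. By Lemma \ref{rigid}, the coefficient of $\varepsilon$ is not identically zero. Thus $|W(0,\cdot)|\ge c\varepsilon$ on a fixed disc for all small $\varepsilon$, and \eqref{life2} gives the result.
\end{proof}

\appendix

\section{A weak type inequality}

The following is a form of the classical inequality of Kolmogorov and Loomis \cite{Loomis}.

\begin{proposition}\label{weak}
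Let $\mu$ be a compactly supported positive measure of mass $h>0$. Suppose that $N(\zeta)=\int(v-\zeta)^{-1}d\mu(v)$ extends continuously from above to an open set $I\subset\R$. Then for every $\tau>0$,
\[
|\{v\in I:|N(v)|\ge\tau\}|\le2\pi h/\tau .
\]
\end{proposition}

\begin{proof}
In the upper half-plane $\im N>0$, so $J=i\tau N/(N+i\tau)$ is holomorphic there. We compute
\[
\im J=\tau\,\frac{|N|^2+\tau\im N}{|N|^2+2\tau\im N+\tau^2}\ge0 .
\]
This is at least $\tau/2$ wherever $|N|\ge\tau$. Since $J+h/(\zeta+i)=O(\zeta^{-2})$ at infinity, Cauchy's theorem gives $\int_\R\im J(v+i\eta)\,dv=\pi h$ for every $\eta>0$. Let $\eta\downarrow0$ and apply Fatou's lemma on $I$.
\end{proof}

\section{A criterion for poles}

\begin{proposition}\label{pole}
Let $s$ be holomorphic in a punctured disc about $e\in\R$, with $|s(\zeta)|\le C|\im\zeta|^{-3}$. Then $s$ has at worst a pole at $e$.
\end{proposition}

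\begin{proof}
Take $e=0$ and write $s=\sum_nc_n\zeta^n$. On the circle $|\zeta|=\varrho$ we have $|\zeta^2-\varrho^2|=2\varrho|\im\zeta|$. So $|(\zeta^2-\varrho^2)^3s|\le8C\varrho^3$ there. The Cauchy estimate for the coefficient of $\zeta^j$ is
\[
|c_{j-6}-3\varrho^2c_{j-4}+3\varrho^4c_{j-2}-\varrho^6c_j|\le8C\varrho^{3-j}.
\]
Letting $\varrho\to0$ for $j\le2$, we get $c_n=0$ for all $n\le-4$.
\end{proof}

\end{document}
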